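\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Integral closure via cores and adjoints]{A characterization of integral closure via cores and adjoints of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

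\begin{abstract}
We prove that the core of an equimultiple ideal determines its integral closure in every Gorenstein local ring with infinite residue field, in any dimension and characteristic. This fails for non-Gorenstein normal surface singularities. We also prove a theorem for arbitrary ideals: the adjoint module of a single power $I^k$ determines the integral closure of $I$ among ideals of analytic spread at most $k$. In particular, an ideal sheaf $I$ on a smooth complex variety of dimension $n$ is determined up to integral closure by the one multiplier ideal $\cJ(I^n)$. The exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Noetherian local ring of dimension $d\ge1$ with infinite residue field. The \emph{core} of an ideal $I$, introduced by Rees and Sally \cite{RS}, consists of the elements lying in every reduction of $I$. In many cases the core of an $\m$-primary ideal $I$ is the adjoint (or multiplier) ideal of $I^d$; see Huneke--Swanson \cite{HS}, Lipman \cite{Li1} and Hyry--Smith \cite{HyS}. Colon formulas for it are due to Huneke--Trung \cite{HT} and Polini--Ulrich \cite{PU}.

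Okuma, Watanabe and Yoshida \cite{OWY} computed the core of a $p_g$-ideal of a normal surface singularity. They deduced that, in characteristic different from $2$, inclusions of integrally closed $\m$-primary ideals always pass to their cores exactly when the singularity is rational.

In this paper we go in the opposite direction, and ask how much of an ideal can be recovered from its core. The closest earlier result known to us is due to Polini, Ulrich and Vitulli \cite[\S4]{PUV}. For certain monomial ideals $I$, they found the largest ideal \emph{integral over $I$} with the same core as $I$. Our first theorem shows that integrality is automatic. We write $\ol I$ for the integral closure, $e(I)$ for the multiplicity and $s(I)$ for the analytic spread. Recall that $I$ is \emph{equimultiple} if $s(I)$ equals the height of $I$, as happens for every $\m$-primary ideal.

\begin{thm}[See Theorem \ref{t:core} and Corollary \ref{c:equi}]\label{A}
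Let $A$ be a Gorenstein local ring with infinite residue field.
\begin{enumerate}
\item Equimultiple ideals with the same core have the same integral closure.
\item If $I$ and $J$ are $\m$-primary and $\core(I)\subset\core(J)$, then $e(I)\ge e(J)$, with equality if and only if $\ol I=\ol J$.
\item If $I$ is $\m$-primary, then $\ol I$ is the integral closure of any parameter ideal of largest colength containing $\core(I)$.
\end{enumerate}
\end{thm}

There is a version for Cohen--Macaulay rings which uses the canonical module. For the core itself, the Gorenstein hypothesis cannot be dropped even for normal surface singularities (Example \ref{e:nonGor}).

For adjoints we need neither a Gorenstein ring nor an equimultiple ideal.

\begin{thm}[See Theorem \ref{t:adj}]\label{B}
Let $R$ be an excellent local domain with a dualizing complex, and let $I,J$ be any nonzero ideals. Let $X$ and $X'$ be blowing-ups of $\Spec R$ such that $I\cO_X$ and $J\cO_{X'}$ are invertible. If
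\[
H^0(X,I^k\omega_X)=H^0(X',J^k\omega_{X'})\quad\text{in }\omega_R
\]
for one integer $k\ge\max\{s(I),s(J)\}$, then $\ol I=\ol J$.
\end{thm}

Thus, on a smooth complex variety of dimension $n$, the equality $\cJ(I^n)=\cJ(J^n)$ of multiplier ideals implies $\ol I=\ol J$. It is well known that the whole family $\{\cJ(I^t)\}_{t>0}$ determines $\ol I$, by letting $t\to\infty$; see \cite{BFJ} for the plurisubharmonic case. If $I\subset J$ is given, then one exponent suffices by Skoda's theorem and the determinant trick. The difficulty in Theorems \ref{A} and \ref{B} is that no containment is given.

Both theorems follow from Theorem \ref{t:main}. It says that, for ideals which agree off the closed point, an inclusion of adjoint modules forces an inequality of asymptotic colengths, and that equality forces integral dependence. For $\m$-primary ideals, inequalities of this kind go back to de Fernex--Ein--Musta\c t\u a \cite{dFEM} and Takagi--Watanabe \cite{TW}, who compare an ideal with the maximal ideal of a regular ring. A version for parameter ideals was conjectured by Huneke--Musta\c t\u a--Takagi--Watanabe \cite[\S5]{HMTW}. We borrow from \cite{dFEM} the idea of passing to initial terms and using convexity. Lengths are counted along a flag, as in the theory of Okounkov bodies \cite{LM,KK,Cu}.

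The paper is organized as follows. Section \ref{s:pre} translates adjoint modules into local cohomology. In Section \ref{s:core} we deduce Theorem \ref{A} from Theorem \ref{t:main} and give the counterexample. In Section \ref{s:flag} we bound initial terms along a generic flag. In Section \ref{s:count} we prove Theorems \ref{t:main} and \ref{B}.

\section{Preliminaries on adjoint modules}\label{s:pre}

In what follows, $(R,\m)$ is an excellent local domain of dimension $d\ge1$ with a dualizing complex. Complete local domains and local rings of varieties are of this kind. We write $\ell(M)$ for the length of an $R$-module $M$.

A \emph{model} of an ideal $I\ne0$ is a blowing-up $X\to\Spec R$ of a nonzero ideal such that $I\cO_X$ is invertible. It need not be normal. We regard $I^j\cO_X$, $j\in\mathbb Z$, as a subsheaf of the function field, and we denote by $H^i_\m(X,-)$ cohomology with supports in the closed fiber.

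\begin{defn}
For a model $X$ of $I$ and an integer $k\ge0$, put
\begin{align*}
\Omega^k_X(I)&=H^0(X,I^k\omega_X)\subset\omega_R,\\
N^k_X(I)&=\Ker\bigl(H^d_\m(R)\to H^d_\m(X,I^{-k}\cO_X)\bigr).
\end{align*}
We call $\Omega^k_X(I)$ an \emph{adjoint module} of $I^k$. We omit the subscript when $X$ is the blowing-up of $I$ itself.
\end{defn}

Clearly $N^k(I)\subset N^k_X(I)$. By Grothendieck duality and local duality, the map defining $N^k_X(I)$ is the Matlis dual of $\Omega^k_X(I)\hookrightarrow\omega_R$. Hence
\begin{equation}\label{eq:dual}
N^k_X(I)=\bigl(\omega_R/\Omega^k_X(I)\bigr)^\vee .
\end{equation}
So inclusions between adjoint modules are equivalent to the opposite inclusions between the modules $N$.

For a system of parameters $a=a_1,\dots,a_d$, let $[1/a]\in H^d_\m(R)$ be the \v Cech class of $1/(a_1\cdots a_d)$.

\begin{lem}\label{l:cech}
Let $I$ be $\m$-primary, and let $Q=(a_1,\dots,a_d)$ be a reduction of $I$. Then
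\[
N^d(I)=\bigcup_{n\ge1} I^{dn-d}\,[1/(a_1^n,\dots,a_d^n)].
\]
In particular, $[1/a]\in N^d(I)$ and $N^d(Q)=R[1/a]$.
\end{lem}

\begin{proof}
Let $Y$ be the blowing-up of $I$ and $U$ the punctured spectrum. By the exact sequence
\[
H^{d-1}(Y,I^{-d}\cO_Y)\to H^{d-1}(U,\cO_U)\to H^d_\m(Y,I^{-d}\cO_Y),
\]
$N^d(I)$ is the image of the first term in $H^d_\m(R)$. Computing that term with the affine cover given by the $a_i$ yields the formula. For the last assertion, note that $(a_1\cdots a_d)^{n-1}$ is the only monomial of degree $dn-d$ divisible by no $a_i^n$.
\end{proof}

\begin{lem}\label{l:surj}
Let $R_1$ be an $n$-dimensional quotient domain of $R$, let $Y\to\Spec R_1$ be a blowing-up, and let $\mathcal F$ be coherent on $Y$. Let $M$ be a finite $R$-module of dimension at most $n$. If $M\to H^0(Y,\mathcal F)$ is surjective at the generic point of $\Spec R_1$, then $H^n_\m(M)\to H^n_\m(Y,\mathcal F)$ is surjective.
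\end{lem}

\begin{proof}
The map $M\to H^0(Y,\mathcal F)$ has kernel of dimension $\le n$ and cokernel of dimension $<n$, so it is surjective on $H^n_\m$. For $i\ge1$, every prime of $R_1$ in the support of $H^i(Y,\mathcal F)$ has height at least $i+1$. Thus $H^{n-i}_\m(H^i(Y,\mathcal F))=0$, and we conclude by the Leray spectral sequence.
\end{proof}

An algebra $B$ over a complete local domain $(S,\mathfrak n)$ is \emph{big Cohen--Macaulay} if $\mathfrak nB\ne B$ and every system of parameters of $S$ is a regular sequence on $B$. Then $B$ is torsion-free over $S$, and $H^i_{\mathfrak n}(B)=0$ for $i<\dim S$. We use the weak functoriality of these algebras in the following form.

\begin{thm}[{\cite[3.9]{HH2}, \cite{An}}]\label{t:bcm}
For every finite chain $S_0\to\dots\to S_n$ of local homomorphisms of complete local domains, there is a compatible chain $B_0\to\dots\to B_n$ in which $B_i$ is a big Cohen--Macaulay $S_i$-algebra.
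\end{thm}

In residue characteristic $p>0$, one may take for $B_i$ the $p$-adic completion of the absolute integral closure $S_i^+$; see \cite{HH1,Bh}.

The next lemma is a form of the Brian\c con--Skoda theorem. The argument through the Rees algebra is known; compare \cite{Ma}.

\begin{lem}\label{l:van}
In Theorem \ref{t:bcm}, suppose that $R\subset S_0$, that $\dim S_0=d$, and that $\m S_0$ is primary to the maximal ideal. Let $X$ be a model of $I$ and let $g\in\ol{I^kS_0}$. Then the $B_i$ can be chosen so that $g$ kills the image of $N^k_X(I)$ in $H^d_\m(B_0)$.
\end{lem}

\begin{proof}
Let $X$ be the blowing-up of $\fa$. Let $\cR$ be the Rees algebra of the ideal $\fa\cdot(I^k,g)$ of $S_0$, let $\mathfrak M$ be its graded maximal ideal, and put $W=\operatorname{Proj}\cR$. Then $W$ maps to $X$, and $(I^k,g)\cO_W=I^k\cO_W$. Multiplication by $g$ therefore maps $I^{-k}\cO_W$ into $\cO_W$. So $g$ sends the image of $N^k_X(I)$ into the kernel of the second map in the Sancho de Salas exact sequence (see \cite{Li2})
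\[
H^d_{\mathfrak M}(\cR)_0\to H^d_\m(S_0)\to H^d_\m(W,\cO_W).
\]
The first map is induced by the projection $\cR\to S_0$. The completion $\widehat\cR\subset S_0[[t]]$ is a domain of dimension $d+1$. Apply Theorem \ref{t:bcm} to $\widehat\cR\to S_0\to\dots\to S_n$, and let $B$ be the algebra over $\widehat\cR$. Then $H^d_{\mathfrak M}(\cR)\to H^d_\m(B_0)$ factors through $H^d_{\mathfrak M}(B)=0$.
\end{proof}

\section{A question on ideals with the same core}\label{s:core}

In this section $(A,\m)$ is a Cohen--Macaulay local ring of dimension $d\ge1$, with infinite residue field and canonical module $\omega$. Different ideals with the same integral closure often have the same core \cite[\S4]{PUV}. This leaves the following question.

\begin{quest}\label{Q}
Does $\core(I)=\core(J)$ imply $\ol I=\ol J$?
\end{quest}

Put $\core(I,\omega)=\bigcap Q\omega$, where $Q$ runs over the minimal reductions of $I$. If $A$ is Gorenstein, this is $\core(I)$.

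\begin{thm}\label{t:core}
Let $I$ be an $\m$-primary ideal, and let $Q$ be any parameter ideal such that $\core(I,\omega)\subset Q\omega$. Then $e(Q)\le e(I)$, with equality if and only if $\ol Q=\ol I$.
\end{thm}

The proof uses Theorem \ref{t:main}, which is independent of this section.

\begin{proof}
A fixed power of $I$ lies in every reduction of $I$ (see the proof of \cite[2.1]{PUV}). Hence $\core(I,\omega)=\bigcap_{j=1}^t(a^{(j)})\omega$ for finitely many minimal reductions $(a^{(j)})$. For every system of parameters $a$, the Matlis dual of $\omega/(a)\omega$ is
\[
0:_{H^d_\m(A)}(a)=A[1/a].
\]
Writing $Q=(b)$, the hypothesis therefore says that $[1/b]\in\sum_jA[1/a^{(j)}]$.

Let $R$ be the quotient of $\widehat A$ by a minimal prime. The same relation holds in $H^d_\m(R)$, so Lemma \ref{l:cech} gives $N^d(QR)\subset N^d(IR)$. By Theorem \ref{t:main} and \eqref{eq:mult}, we have $e(QR)\le e(IR)$, and equality implies $IR\subset\ol{QR}$.

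The associativity formula now gives $e(Q)\le e(I)$. If equality holds, then it holds for every $R$, and hence $I\subset\ol Q$. By Rees's theorem \cite[11.3.1]{SH}, $\ol I=\ol Q$. The converse is clear.
\end{proof}

Theorem \ref{A} (2) follows by taking for $Q$ a minimal reduction of $J$. Theorem \ref{A} (3) follows because the colength of $Q$ is $e(Q)$, and the minimal reductions of $I$ attain the bound.

\begin{cor}\label{c:equi}
If $I$ and $J$ are equimultiple and $\core(I,\omega)=\core(J,\omega)$, then $\ol I=\ol J$.
\end{cor}

\begin{proof}
Let $M$ be the set of elements of $\omega$ whose image lies in $\core(I_P,\omega_P)$ for every minimal prime $P$ of $I$. A minimal reduction $Q$ of $I$ is generated by a regular sequence, so $\omega/Q\omega$ has no embedded primes. It follows that $M\subset\core(I,\omega)\subset I\omega$. Thus $\omega/\core(I,\omega)$ has support $V(I)$, and
\[
\core(I_P,\omega_P)=M_P\subset\core(I,\omega)_P .
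\]
In particular, $I$ and $J$ have the same minimal primes $P$. We may assume that these have positive height, since otherwise both ideals are nilpotent.

For a minimal reduction $Q'$ of $J$ we get $\core(I_P,\omega_P)\subset Q'\omega_P$. Theorem \ref{t:core} gives $e(J_P)\le e(I_P)$. By symmetry equality holds, so $\ol I_P=\ol J_P$. Finally, $\ol I$ and $\ol J$ have no embedded primes, being integral closures of complete intersections \cite[\S5.4]{SH}.
\end{proof}

For non-Gorenstein rings the answer to Question \ref{Q} can be negative.

\begin{ex}\label{e:nonGor}
Let $C$ be a general complex curve of genus at least $7$, let $p\in C$, and put $H=K_C-p$. The gonality of $C$ is at least $5$, so $H$ and $H-p$ are very ample. By \cite[Theorem 1]{GL}, $H$ is normally generated. Let $(A,\m)$ be the local ring of $\bigoplus_{n\ge0}H^0(nH)$ at the vertex, and let
\[
I=H^0(H-p)A+\m^2 .
\]
We claim that $I$ is integrally closed and that $\core(I)=\core(\m)=\m^4$.

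For an $\m$-primary ideal $\fa$ with minimal reduction $Q=(a,b)$, we have $\core(\fa)=Q^{r+1}:\fa^r$ for $r\gg0$ by \cite{HT,PU}. Lemma \ref{l:cech} gives $N^2(\fa)=\sum_{i+j=r+2}\fa^r[1/(a^i,b^j)]$, and $Q^{r+1}=\bigcap_{i+j=r+2}(a^i,b^j)$. So, by \eqref{eq:dual},
\[
\core(\fa)=\Ann N^2(\fa)=\Omega^2(\fa):_A\omega .
\]

The graded pieces of $\omega$ are $\omega_n=H^0(K_C+nH)$. The lowest nonzero one is $\omega_{-1}=H^0(\cO_C(p))$, spanned by a section $\sigma$ which vanishes at $p$. The blowing-up $X_0$ of $\m$ is smooth with exceptional curve $C$, and $\Omega^2(\m)=\omega_{\ge3}$. Thus $\core(\m)=\m^4$.

Next, $I\cO_{X_0}$ is the product of $\m\cO_{X_0}$ and the ideal of the point $p$, and $I=H^0(I\cO_{X_0})$. So $I$ is integrally closed, and the blowing-up $X$ of $X_0$ at $p$ is a model of $I$. Its exceptional curves are $C$ and $E\cong\mathbb P^1$, and the sections of $I$ embed each of them. A general element of $I$ vanishes to order one along $C$, and a general element of $\m$ does so along $E$. Hence the map from $X$ to the blowing-up of $I$ is finite, and is an isomorphism in codimension one. Therefore
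\[
\Omega^2(I)=\Omega^2_X(I)=\{\tau\in\omega_{\ge3}\mid \text{the degree $3$ part of $\tau$ vanishes at $p$}\}.
\]
The degree $3$ part of $\m^4\omega$ is $H^0(4H)\sigma$. So $\m^4\omega\subset\Omega^2(I)\subset\omega_{\ge3}$, and $\core(I)=\m^4$.
\end{ex}

We do not know the answer to Question \ref{Q} for ideals of a regular local ring which are not equimultiple.

\section{Initial terms along a generic flag}\label{s:flag}

We return to the domain $R$. We fix an ideal $J\ne0$, and we write $\cO(j)$ for $J^j\cO$ on any model of $J$.

The following lemma is the inductive step. Its use of compatible big Cohen--Macaulay algebras is modeled on the inversion of adjunction in \cite{MSTWW}.

\begin{lem}\label{l:res}
Assume $d\ge2$, and let $Y$ be the blowing-up of $J$. Let $R_1$ be a quotient domain of $R$ of dimension $d-1$ with $JR_1\ne0$. Suppose that the blowing-up $Y_1\subset Y$ of $JR_1$ is the zero scheme of an element $h\in J$, regarded as a section of $\cO_Y(1)$.

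Let $B\to B_1$ be a homomorphism of algebras compatible with $R\to R_1$. Assume that $h$ is a nonzerodivisor on $B$ and that $H^i_\m(B)=0$ for $i<d$. Let $\beta,g\in B$, where $\beta^q=h$ and $\beta$ maps to $0$ in $B_1$, and let $1\le\kappa<k$.

If $\beta^{\kappa q-1}g$ kills the image of $N^k(J)$ in $H^d_\m(B)$, then $g$ kills the image of $N^{k-\kappa}(JR_1)$ in $H^{d-1}_\m(B_1)$.
\end{lem}

\begin{proof}
Let $j\ge2$. The sequence $0\to R\xrightarrow{h}J\to J/hR\to0$ maps to
\[
0\to\cO_Y(-j)\xrightarrow{h}\cO_Y(1-j)\to\cO_{Y_1}(1-j)\to0 .
\]
Let $\partial\colon H^{d-1}_\m(J/hR)\to H^d_\m(R)$ be the connecting map, so that $h\partial=0$. By Lemma \ref{l:surj}, both maps in
\begin{equation}\label{eq:onto}
H^{d-1}_\m(J/hR)\to H^{d-1}_\m(R_1)\to H^{d-1}_\m(Y_1,\cO(1-j))
\end{equation}
are surjective.

We first show that $N^{j-1}(J)\subset hN^j(J)$. Let $\eta\in N^{j-1}(J)$. Since $h$ acts surjectively on $H^d_\m(R)$, we can write $\eta=h\eta'$. The image of $\eta'$ in $H^d_\m(Y,\cO(-j))$ comes from $H^{d-1}_\m(Y_1,\cO(1-j))$. By \eqref{eq:onto}, there is $\xi$ with $\eta'-\partial\xi\in N^j(J)$, and $\eta=h(\eta'-\partial\xi)$.

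Now put $j=k-\kappa+1$. Then $N^j(J)\subset h^{\kappa-1}N^k(J)$, so $\beta^{q-1}g$ kills the image of $N^j(J)$. Lift a given element of $N^{j-1}(JR_1)$ to $\xi\in H^{d-1}_\m(J/hR)$. The composite \eqref{eq:onto} kills $\xi$, so $\partial\xi\in N^j(J)$. Since $H^{d-1}_\m(B/hB)\to H^d_\m(B)$ is injective, we obtain
\[
\beta^{q-1}g\,\xi=0\quad\text{in }H^{d-1}_\m(B/hB).
\]
Consider the exact sequence
\[
0\to B/\beta B\xrightarrow{\beta^{q-1}}B/hB\to B/\beta^{q-1}B\to0 .
\]
We have $H^{d-2}_\m(B/\beta^{q-1}B)=0$, so its first map is injective on $H^{d-1}_\m$. Hence $g\xi=0$ in $H^{d-1}_\m(B/\beta B)$, and therefore in $H^{d-1}_\m(B_1)$.
\end{proof}

For the rest of this section, assume that $s(J)=d$. Let $Y$ be the blowing-up of $J=(c_1,\dots,c_r)$, and let $Z$ be its normalization. Take indeterminates $u_{ij}$ and put
\[
R_0=R[u]_{\m R[u]},\qquad h_i=\sum_{j=1}^ru_{ij}c_j\quad(1\le i\le d).
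\]
Let $Y_0$ and $Z_0$ be the base changes of $Y$ and $Z$ to $R_0$. Let $Y_i\subset Y_0$ and $Z_i\subset Z_0$ be the zero schemes of the sections $h_1,\dots,h_i$ of $\cO(1)$.

On the chart where $c_j$ generates $J$, the equation $h_i/c_j=0$ can be solved for $u_{ij}$. Thus $Y_i$ and $Z_i$ are localizations of vector bundles over $Y$ and $Z$. The closed fibers of $Y$ and $Z$ have dimension $d-1$, and each generic section lowers this dimension by one. This gives the following facts for $0\le i\le d-1$.

\begin{enumerate}
\item[(F1)] $Y_i$ and $Z_i$ are integral and dominate $\Spec R$, and $Z_i$ is the normalization of $Y_i$. For $i\ge1$, $Z_i$ is a prime Cartier divisor on $Z_{i-1}$.
\item[(F2)] The image $R_i$ of $R_0$ in $H^0(Y_i,\cO)$ is a domain of dimension $d-i$, and $Y_i$ is the blowing-up of $JR_i\ne0$. The ring $D_i=H^0(Z_i,\cO)$ is the normalization of $R_i$, and all its maximal ideals have height $d-i$. Here we use that $R_0$ is excellent.
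\item[(F3)] $Z_{d-1}=\Spec D_{d-1}$, and $h_d$ generates $J\cO_{Y_{d-1}}$. We denote by $v_y$ the valuation at a closed point $y$ of $Z_{d-1}$.
\item[(F4)] For every prime divisor $E$ of $Z$ in the closed fiber, some $v_y$ restricts to $\ord_E$ on $R$. Indeed, $\dim E=d-1$, so the part of $Z_{d-1}$ over $E$ is a nonempty localization of a vector bundle over $E$. Take for $y$ its generic point.
\end{enumerate}

\begin{defn}
For $0\ne f\in D_0$, put $f_0=f$, and define successively
\[
\alpha_i=\ord_{Z_i}(f_{i-1}),\qquad f_i'=f_{i-1}/h_i^{\alpha_i},\qquad f_i=f_i'|_{Z_i}\qquad(1\le i\le d-1).
\]
We call $\alpha(f)=(\alpha_1,\dots,\alpha_{d-1})$ the \emph{exponent} and $\ini(f)=f_{d-1}$ the \emph{initial coefficient} of $f$.
\end{defn}

Under products, exponents add and initial coefficients multiply. The monomial $h^\alpha=h_1^{\alpha_1}\cdots h_{d-1}^{\alpha_{d-1}}$ has exponent $\alpha$ and initial coefficient $1$. Nonzero elements of $R$ have exponent $0$.

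Let $Z_i^\circ$ be the complement of the closed fiber in $Z_i$, and put
\[
L_{i,j}=H^0(Z_i,\cO(j))\ \subset\ V_{i,j}=H^0(Z_i^\circ,\cO(j)).
\]
If $i\le d-2$ and $j\ge0$, then $V_{i,j}\subset D_i$ by (F2), and so $V_{i,j}/L_{i,j}$ has finite length. If $f\in V_{0,m}$, then (F1) shows that $\alpha_i\ge0$ and
\begin{equation}\label{eq:reg}
f_i'\in V_{i-1,\;m-\alpha_1-\dots-\alpha_i}.
\end{equation}

Now let $I\ne0$ be an ideal with the same integral closure as $J$ on the punctured spectrum of $R$. Put $I_m=\ol{I^mD_0}$. Then $I_m\subset V_{0,m}$.

\begin{prop}\label{p:key}
Assume that $N^k(J)\subset N^k_X(I)$ for some model $X$ of $I$. Let $\kappa_1,\dots,\kappa_d$ be positive integers with sum $k$. If $0\ne f\in I_{kq}$ and $\alpha_i(f)<\kappa_iq$ for all $i<d$, then
\[
v_y(\ini f)\ge\kappa_d\,q\,v_y(J)
\]
for every closed point $y$ of $Z_{d-1}$.
\end{prop}

\begin{proof}
By flat base change, the hypothesis also holds over $R_0$. By \eqref{eq:reg} we have $f_i'\in D_{i-1}$.

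Let $T_i$ be the completion of $D_i$ at the maximal ideal below $y$. It is a normal domain of dimension $d-i$. Extend the maps $T_{i-1}\to T_i$ to absolute integral closures. Choose $g_0\in T_0^+$ with $g_0^q=f$, and $\beta_i\in T_{i-1}^+$ with $\beta_i^q=h_i$. Inductively, $g_i'=g_{i-1}/\beta_i^{\alpha_i}$ is a $q$-th root of $f_i'$, so it lies in $T_{i-1}^+$. Its image $g_i\in T_i^+$ satisfies $g_i^q=f_i$. Also, $\beta_i$ maps to $0$ in the domain $T_i^+$.

Choose finite normal extensions $T_i\subset S_i\subset T_i^+$ which contain these elements and form a chain $S_0\to\dots\to S_{d-1}$. Since $g_0\in\ol{I^kS_0}$, Lemma \ref{l:van} gives big Cohen--Macaulay algebras $B_0\to\dots\to B_{d-1}$ such that $g_0$ kills the image of $N^k(JR_0)$.

The element $g_{i-1}=\beta_i^{\alpha_i}g_i'$ divides $\beta_i^{\kappa_iq-1}g_i'$. By Lemma \ref{l:res} and induction, $g_i$ kills the image of $N^{k-\kappa_1-\dots-\kappa_i}(JR_i)$ in $H^{d-i}_\m(B_i)$.

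By (F3), the class of $h_d^{-\kappa_d}$ lies in $N^{\kappa_d}(JR_{d-1})$. Hence $g_{d-1}\in h_d^{\kappa_d}B_{d-1}$. As $B_{d-1}$ is faithfully flat over the discrete valuation ring $S_{d-1}$, we get $g_{d-1}\in h_d^{\kappa_d}S_{d-1}$. Taking $q$-th powers proves the assertion.
\end{proof}

\section{Comparison of asymptotic colengths}\label{s:count}

Let $D$ be the normalization of $R$. For an ideal $I\ne0$, put
\[
\lambda_I(m)=\ell\bigl(H^0_\m(D/\ol{I^mD})\bigr).
\]
If $I$ is $\m$-primary, then the finiteness of the normalized Rees algebra gives
\begin{equation}\label{eq:mult}
\lambda_I(m)=e(I)\,m^d/d!+O(m^{d-1}).
\end{equation}

\begin{thm}\label{t:main}
Let $I,J$ be nonzero ideals with the same integral closure on the punctured spectrum of $R$. Suppose that $N^k(J)\subset N^k_X(I)$, or equivalently $\Omega^k_X(I)\subset\Omega^k(J)$, for some model $X$ of $I$ and some integer $k\ge d$. Then
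\[
\delta(I,J):=\liminf_{m\to\infty}\frac{\lambda_I(m)-\lambda_J(m)}{m^d}\ \ge\ 0 .
\]
If $\delta(I,J)=0$, then $I\subset\ol J$.
\end{thm}

\begin{proof}
The ideal $\ol{J^mD}$ is defined by the conditions $\ord_E\ge m\ord_E(J)$, where $E$ runs over the prime divisors of the normalized blowing-up $Z$ of $J$. If $E$ is not in the closed fiber, then $\ord_E(I)=\ord_E(J)$ by assumption.

If $s(J)<d$, then no $E$ lies in the closed fiber. Hence $\lambda_J=0$ and $I\subset\ol J$, without any hypothesis on adjoint modules.

So assume $s(J)=d$, and use the notation of Section \ref{s:flag}. By (F4), the inclusion $I\subset\ol J$ will follow once $v_y(I)\ge v_y(J)$ for all $y$. If $d=1$, these inequalities follow from Proposition \ref{p:key} with $q=1$ and $f\in I^k$, and they also give $\lambda_I\ge\lambda_J$.

Let $d\ge2$. The extension $R\to R_0$ preserves lengths and commutes with normalization and integral closure. Therefore, with $V_m=V_{0,m}$ and lengths taken over $R_0$,
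\[
\lambda_I(m)=\ell(V_m/I_m),\qquad\lambda_J(m)=\ell(V_m/L_{0,m}).
\]

\emph{Step 1. Counting along the flag.}
For a submodule $M\subset V_m$ and $\alpha\in\mathbb N^{d-1}$, let $\ini_\alpha M$ consist of $0$ and the initial coefficients of the elements of $M$ with exponent $\alpha$. These are the graded pieces of the lexicographic filtration of $M$. They are finite $R_{d-1}$-submodules of the fraction field of $R_{d-1}$. Writing $|\alpha|=\sum\alpha_i$, we have
\begin{equation}\label{eq:I}
\lambda_I(m)\ge\sum_{|\alpha|\le2m}\ell(\ini_\alpha V_m/\ini_\alpha I_m).
\end{equation}

By Serre vanishing, there is $j_0\ge1$ such that all the maps $L_{i,j}\to L_{i+1,j}$ are surjective for $j\ge j_0$. We claim that
\begin{equation}\label{eq:J}
\lambda_J(m)=\sum_{|\alpha|\le m-j_0}\ell\bigl(\ini_\alpha V_m/L_{d-1,m-|\alpha|}\bigr)+O(m^{d-2}).
\end{equation}
To see this, let $i\le d-2$ and $j\ge j_0$, and let $L_{i,j}\subset M\subset V_{i,j}$. Filter by the order of vanishing along $Z_{i+1}$. For $0\le a\le j-j_0$, division by $h_{i+1}^a$ and restriction identify the $a$-th graded piece of $M$ with a submodule $M_a\subset V_{i+1,j-a}$. They identify that of $L_{i,j}$ with $L_{i+1,j-a}$. The elements of order greater than $j-j_0$ contribute at most the constant $\ell(V_{i,j_0-1}/L_{i,j_0-1})$ to the length. Thus
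\[
\ell(M/L_{i,j})=\sum_{a=0}^{j-j_0}\ell(M_a/L_{i+1,j-a})+O(1),
\]
uniformly in $M$ and $j$. Applying this for $i=0,\dots,d-2$ gives \eqref{eq:J}.

Let $\mathfrak c$ be the conductor of $R_{d-1}$, and let $n_y$ be the degree of the residue field of $y$ over that of $R_0$. Every fractional ideal $M$ of $R_{d-1}$ satisfies $\ell(D_{d-1}M/M)\le\ell(D_{d-1}/\mathfrak c)$. So, uniformly for nonzero fractional ideals $M'\subset M$,
\[
\ell(M/M')=\sum_yn_y\bigl(v_y(M')-v_y(M)\bigr)+O(1).
\]
If $|\alpha|\ge m$, then $h^\alpha\in V_m$, and hence $v_y(\ini_\alpha V_m)\le\min\{0,v_y(\ini_\alpha I_m)\}$. Subtracting \eqref{eq:J} from \eqref{eq:I}, we obtain
\begin{multline}\label{eq:diff}
\lambda_I(m)-\lambda_J(m)\ge\sum_yn_y\sum_{|\alpha|\le m-j_0}\bigl(v_y(\ini_\alpha I_m)-(m-|\alpha|)v_y(J)\bigr)\\
+\sum_yn_y\sum_{m\le|\alpha|\le2m}\max\{v_y(\ini_\alpha I_m),0\}-O(m^{d-1}).
\end{multline}

\emph{Step 2. Passage to convex functions.}
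For $x\in\mathbb Q_{\ge0}^{d-1}$, put
\begin{align*}
\varphi_y(x)&=\inf\{v_y(\ini f)/m\mid m\ge1,\ 0\ne f\in I_m,\ \alpha(f)=mx\},\\
\psi_y(x)&=\varphi_y(x)-(1-|x|)\,v_y(J).
\end{align*}
The elements $a^mh^{mx}$ with $a\in I$ show that $\varphi_y\le v_y(I)$. Since $I_mI_{m'}\subset I_{m+m'}$, the function $\varphi_y$ is convex.

Let $\kappa=(\kappa_1,\dots,\kappa_d)$ be a tuple of positive integers with sum $k$. Such tuples exist because $k\ge d$. Applying Proposition \ref{p:key} to $f^k$ with $q=m$, we get
\begin{equation}\label{eq:box}
\varphi_y(x)\ge\kappa_d\,v_y(J)/k\quad\text{whenever }x_i<\kappa_i/k\text{ for all }i<d .
\end{equation}
Thus $\varphi_y$ is finite at an interior point of the orthant, and by convexity it never takes the value $-\infty$. It therefore extends to a continuous convex function on the open real orthant. Any supporting affine function is also a lower bound at the rational boundary points, so $\varphi_y$ is bounded on bounded sets. By \eqref{eq:box} and continuity,
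\begin{equation}\label{eq:pts}
\psi_y(x_\kappa)\ge0,\qquad\text{where }x_\kappa=(\kappa_1,\dots,\kappa_{d-1})/k .
\end{equation}

Let $\Delta=\{x\in\mathbb R^{d-1}_{\ge0}\mid |x|\le1\}$. We have $v_y(\ini_\alpha I_m)\ge m\varphi_y(\alpha/m)$. Taking Riemann sums in \eqref{eq:diff} gives
\begin{equation}\label{eq:int}
\delta(I,J)\ge\sum_yn_y\left(\int_\Delta\psi_y+\int_{2\Delta\setminus\Delta}\max\{\varphi_y,0\}\right).
\end{equation}

\emph{Step 3. The inequality.}
Put $x_d=1-|x|$, and consider the Bernstein polynomials
\[
p_\kappa(x)=(k-d)!\prod_{i=1}^d\frac{x_i^{\kappa_i-1}}{(\kappa_i-1)!}.
\]
They are positive in the interior of $\Delta$, and $\sum_\kappa p_\kappa=(x_1+\dots+x_d)^{k-d}=1$. By Dirichlet's integral, the barycenter of the measure $p_\kappa\,dx$ on $\Delta$ is $x_\kappa$. Jensen's inequality and \eqref{eq:pts} give
\begin{equation}\label{eq:jensen}
\int_\Delta\psi_y=\sum_\kappa\int_\Delta\psi_y\,p_\kappa\ \ge\ \sum_\kappa\psi_y(x_\kappa)\int_\Delta p_\kappa\ \ge\ 0 .
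\end{equation}
Hence $\delta(I,J)\ge0$.

\emph{Step 4. The case of equality.}
Suppose that $\delta(I,J)=0$, and fix $y$. Then both integrals in \eqref{eq:int} vanish. Equality in \eqref{eq:jensen} shows that $\psi_y$ agrees on the interior of $\Delta$ with a supporting affine function $\Lambda$, and that $\int_\Delta\Lambda=0$.

The vanishing of the second integral gives $\varphi_y\le0$ on the interior of $2\Delta\setminus\Delta$. Since $\psi_y=\varphi_y$ on the face $|x|=1$, continuity gives $\Lambda\le0$ on that face. The mean of $\Lambda$ over $\Delta$ is the average of its values at the vertices, so $\Lambda(0)\ge0$. Therefore
\[
v_y(I)-v_y(J)\ge\psi_y(0)\ge\Lambda(0)\ge0 .
\]
This holds for all $y$, and so $I\subset\ol J$.
\end{proof}

We can now treat arbitrary ideals.

\begin{thm}\label{t:adj}
Let $I,J$ be nonzero ideals of $R$, with models $X$ and $X'$ respectively. If $\Omega^k_X(I)=\Omega^k_{X'}(J)$ for some integer $k\ge\max\{s(I),s(J)\}$, then $\ol I=\ol J$.
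\end{thm}

\begin{proof}
Suppose not, and let $P$ be minimal among the primes with $\ol I_P\ne\ol J_P$. Then $P\ne0$. Adjoint modules commute with localization, and analytic spread does not increase under it. So we may assume that $P=\m$. Then $\ol I$ and $\ol J$ agree on the punctured spectrum.

If $s(I)$ and $s(J)$ were both less than $d$, the beginning of the previous proof would give $\ol I=\ol J$. Hence $k\ge d$. By \eqref{eq:dual}, $N^k_X(I)=N^k_{X'}(J)$, and this module contains both $N^k(I)$ and $N^k(J)$. Theorem \ref{t:main} gives $\delta(I,J)\ge0$ and $\delta(J,I)\ge0$. But $\delta(I,J)+\delta(J,I)\le0$ by definition, so both vanish. Thus $I\subset\ol J$ and $J\subset\ol I$, a contradiction.
\end{proof}

\begin{cor}\label{c:mult}
Let $I,J$ be nonzero ideal sheaves on a smooth variety of dimension $n$ over a field of characteristic $0$. Then the following are equivalent.
\begin{enumerate}
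\item $\ol I=\ol J$.
\item $\cJ(I^t)=\cJ(J^t)$ for every real number $t>0$.
\item $\cJ(I^k)=\cJ(J^k)$ for one integer $k\ge n$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are standard. Let $R$ be the local ring at a closed point, and let $X$ be a projective log resolution of $IJR$. Then $\cJ(I^k)\omega_R=\Omega^k_X(IR)$, and likewise for $J$. Analytic spreads in $R$ are at most $n$, so Theorem \ref{t:adj} gives (3) $\Rightarrow$ (1).
\end{proof}

\begin{ex}
The bound on $k$ is sharp in Theorem \ref{t:adj} and in Corollary \ref{c:mult}. In $\mathbb C[x_1,\dots,x_n]$, the ideals $\fa_r=(x_1,\dots,x_{n-1},x_n^r)$, $r\ge1$, are integrally closed and pairwise distinct. The log canonical threshold of $\fa_r$ is $n-1+1/r$. Hence $\cJ(\fa_r^{\,n-1})$ is the unit ideal for every $r$.
\end{ex}

\end{document}
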